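\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmrk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\uu}{\mathbf u}
\newcommand{\x}{\mathbf x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Tire tracks and the moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

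\begin{document}
\maketitle

\begin{abstract}
Bor, Levi, Perline and Tabachnikov expanded the bicycle monodromy of a closed curve in $\R^3$ in powers of the bicycle length and obtained a sequence of integrals of the bicycle correspondence. Their theorem leaves open whether the series converges and whether it remembers the monodromy. We answer both questions, in every dimension.

The integrals turn out to be the moments of a positive measure on a strip in the complex plane. The series converges if and only if the curve is a soliton, and this happens if and only if finitely many integrals determine the eigenvalues of the monodromy for all bicycle lengths. The whole sequence determines these eigenvalues whenever it satisfies Carleman's condition, and no weaker monotone growth bound suffices. The growth of the integrals also characterizes the regularity of the curve. In particular, the series of an analytic curve is Borel summable, and the integrals are complete in a regular Denjoy--Carleman class exactly when the class is quasi-analytic.
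\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a very short bicycle, and what it can tell about bicycles of all other lengths. A bicycle is a segment of length $\ell$ in $\R^d$ whose front end follows a given closed curve $\G$ and whose rear end always moves along the line of the segment. One trip around $\G$ changes the direction of the bicycle by a M\"obius transformation of $S^{d-1}$, the \emph{bicycle monodromy} \cite{F,LT}.

\paragraph{The monodromy integrals.} Let $d=3$ and let $\lambda(\ell)$ be the derivative of the monodromy at its unstable fixed point. Theorem 8 of Bor, Levi, Perline and Tabachnikov \cite{BLPT} states that $\ell\ln\lambda(\ell)$ is smooth up to $\ell=0$, and that its Taylor coefficients $I_n$ are integrals along $\G$ of polynomials in the curvature, the torsion and their derivatives. These numbers are preserved by the bicycle correspondence, which relates two front tracks having the same rear track. The same authors conjectured that the $I_n$ are the integrals of the vortex filament equation; see also \cite{T}. This identification is essentially contained in the later work of Chern, Kn\"oppel, Pedit and Pinkall \cite{CKPP}.

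The real part of $\ell\ln\lambda(\ell)$ is the length $\LL(\ell)$ of the closed rear track, which makes sense in every dimension. It has an expansion
\be\label{series}
\LL(\ell)\sim J_0+J_1\ell^2+J_2\ell^4+\cdots,
\ee
and we call the $J_n$ the \emph{monodromy integrals} of $\G$. In $\R^3$ one has $J_n=I_{2n}$.

\paragraph{Convergence.} In \cite{BLPT}, neither the analyticity of $\ell\ln\lambda(\ell)$ nor the convergence of the generating series of the filament hierarchy is claimed. We find out exactly when they hold. The series \eqref{series} converges if and only if $\G$ is a \emph{soliton}, that is, a critical point of a non-trivial finite linear combination of the $J_n$ (Theorem \ref{thm:sol}). The same criterion applies to both series of \cite{BLPT} (Corollary \ref{cor:3d}).

\paragraph{Completeness.} Call two curves \emph{isospectral} if their monodromies have the same eigenvalues for every $\ell$. Isospectral curves have equal integrals. The converse is false: rectangles with equal perimeters and identically rounded corners give a counterexample. We prove that the converse is true as soon as
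\be\label{carleman}
\sum_{n\ge1}(1+|J_n|)^{-1/(2n)}=\infty,
\ee
and that this growth condition is optimal (Theorem \ref{thm:complete}). It holds for all analytic curves and for a generic smooth curve. Solitons are precisely the curves for which finitely many integrals suffice (Theorem \ref{thm:sol}).

\paragraph{Related spectral problems.} The closest earlier work concerns Hill's operator. Novitskii \cite{N} studied the completeness of its local spectral invariants and tied it to quasi-analyticity. Trubowitz \cite{Tr} showed that its spectrum detects the analyticity of the potential; for Dirac operators, smoothness was characterized by the lengths of the spectral gaps in \cite{DM,KST}. For self-adjoint operators, the local invariants are moments of a positive measure on the real line, by the conformal mapping method of Marchenko and Ostrovskii \cite{MO}; see \cite{K} for a vector version.

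The bicycle corresponds to a non-self-adjoint (focusing) problem, with a spectral curve of more than two sheets if $d>3$. Our positive measure lives on a strip, and it comes from the subharmonicity of the Lyapunov exponent, an idea familiar from \cite{CS}. That solitons in $\R^3$ have convergent series is a standard part of finite-gap theory \cite{La,CI,CKPP}. The new content of Theorem \ref{thm:sol} is the converse and the finite determinacy.

\paragraph{Plan of the paper.} In Section \ref{sec:mono} we let the bicycle length be complex, define the integrals in $\R^d$, and show that the function $\LL$ determines all eigenvalues of the monodromy. Section \ref{sec:mom} contains the moment formula (Theorem \ref{thm:mom}) and the completeness theorem. Section \ref{sec:sol} deals with solitons and then returns to $\R^3$. In Section \ref{sec:reg} we read off the regularity of a curve from the growth of its integrals (Theorem \ref{thm:reg}). The estimate needed for this is proved in the appendix.

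\section{The monodromy of a bicycle of complex length}\label{sec:mono}

\subsection{The linear system}

Throughout, a \emph{curve} is a $C^\infty$ closed immersed curve $\G$ in $\R^d$, $d\ge2$. We denote its length by $L$ and its arc length parameter by $t$, and write $\vv=\dot\G$, $\kk=\dot\vv$, $\kappa=|\kk|$. Integrals in $t$ are taken over one period unless limits are shown. The dot product is extended complex bilinearly, while norms are Hermitian.

A rear track has the form $\G+\ell\rr$, where the unit vector $\rr$ satisfies the bicycle equation $\ell\dot\rr=-\vv+(\vv\cdot\rr)\rr$. Put $s=1/\ell$. By \cite[Theorem 3]{BLPT}, this equation is the projectivization, $y=y_{d+1}(\rr,1)$, of
\be\label{lin}
\dot y=sAy,\qquad A=A(\dot\G),\qquad A(\uu)=-\begin{pmatrix}0&\uu\\ \uu^T&0\end{pmatrix}.
\ee
This system preserves the Lorentz form with matrix $\sigma=\operatorname{diag}(1,\dots,1,-1)$. We allow $s\in\C$, denote the monodromy of \eqref{lin} by $M(s)$, and put
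$$\chi(s,w)=\det(w-M(s)).$$

\begin{definition}
Two curves in $\R^d$ are \emph{isospectral} if they have the same function $\chi$.
\end{definition}

For example, curves in bicycle correspondence are isospectral \cite[Theorem 7]{BLPT}.

\begin{lemma}\label{lem:basic}
(1) The matrix $M(s)$ is entire, real for real $s$ and unitary for imaginary $s$. One has $M(0)=I$ and $\|M(s)\|\le e^{L|\Re s|}$.

(2) The function $\chi$ is even in $s$, and the spectrum of $M(s)$ is invariant under $w\mapsto1/w$.

(3) If an eigenvalue $w$ of $M(s)$ satisfies $|w|>e^{L|\Re s|/2}$, then it is simple, and all other eigenvalues have modulus at most $e^{L|\Re s|}/|w|<|w|$.
\end{lemma}

\begin{proof}
The matrix $A$ is real symmetric with eigenvalues $1,-1,0,\dots,0$, which gives (1). Item (2) follows from $\sigma A\sigma=-A$ and $M^T\sigma M=\sigma$. The induced action of $A$ on $\Lambda^2\C^{d+1}$ is Hermitian with eigenvalues $0,\pm1$. Hence $\|\Lambda^2M(s)\|\le e^{L|\Re s|}$, and the same bound holds for the product of any two eigenvalues, listed with multiplicity. This gives (3).
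\end{proof}

\subsection{The closed rear track and the monodromy integrals}

Let $\nabla$ be the normal connection along $\G$, so that $\dot Z=\nabla Z-(\kk\cdot Z)\vv$ for a complex normal field $Z$. The vectors $e_\pm=(\mp\vv,1)$ satisfy $Ae_\pm=\pm e_\pm$, and the null lines near $\C e_+$ are spanned by
$$Y(Z)=e_++(Z\cdot Z)e_-+2(Z,0).$$
Put
$$f(Z)=\tfrac12(1-Z\cdot Z)\kk+(\kk\cdot Z)Z,\qquad D=\nabla Z+sZ-f(Z).$$
Differentiation gives
$$\dot Y+(s-\kk\cdot Z)Y-sAY=2(D,0)+2(Z\cdot D)e_-.$$
Thus the line field $\C Y(Z)$ is invariant under \eqref{lin} if and only if $Z$ satisfies the Riccati equation
\be\label{ric}
\nabla Z=-sZ+f(Z).
\ee
If $Z$ is a periodic solution, then $M(s)$ has the eigenvalue $e^{P(s)}$, where
\be\label{P}
P(s)=Ls-\int\kk\cdot Z\dd t.
\ee
Equation \eqref{ric} has a unique formal solution $\sum_{j\ge1}Z_js^{-j}$. Its coefficients are polynomials in $\kk,\nabla\kk,\dots$, starting with
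$$Z_1=\tfrac12\kk,\qquad Z_2=-\tfrac12\nabla\kk,\qquad Z_3=\tfrac12\nabla^2\kk+\tfrac18\kappa^2\kk.$$
We define $J_0=L$ and $J_n=-\int\kk\cdot Z_{2n-1}\dd t$ for $n\ge1$. In particular,
\be\label{J12}
J_1=-\frac12\int\kappa^2\dd t,\qquad J_2=\int\Big(\frac12|\nabla\kk|^2-\frac18\kappa^4\Big)\dd t.
\ee

Fix a number $K\ge\max\kappa$ and put $c=5K$.

\begin{prop}\label{prop:P}
For $|\Re s|\ge c$, equation \eqref{ric} has a unique periodic solution $Z(s)$ with $|Z|\le1/2$. The corresponding function $P$ is holomorphic and odd, and
\be\label{Pest}
|P(s)-Ls|\le\frac{LK^2}{|\Re s|}\le\frac{Lc}{25},\qquad |P'(s)-L|\le\frac L4.
\ee
For $\Re s\ge c$, the eigenvalue $e^{P(s)}$ is simple and all other eigenvalues have modulus at most $e^{Lc/25}$. As $s\to\pm\infty$,
$$Z\sim\sum_{j\ge1}Z_js^{-j},\qquad P\sim\sum_{n\ge0}J_ns^{1-2n},$$
uniformly in $t$ and locally uniformly in smooth families of curves.
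\end{prop}

\begin{proof}
In a parallel frame, $(s+\nabla)^{-1}$ is convolution with an exponential, so its norm in the uniform metric is at most $1/|\Re s|$. On the ball $|Z|\le1/2$, the map $f$ is bounded by $K$ and has Lipschitz constant at most $3K/2$. Hence $Z\mapsto(s+\nabla)^{-1}f(Z)$ is a contraction of this ball for $|\Re s|\ge4K$. Its fixed point is holomorphic in $s$, and $|Z|\le K/|\Re s|$. This gives the first estimate in \eqref{Pest}; Cauchy's inequality on a disk of radius $K$ gives the second.

Lemma \ref{lem:basic}(3) now yields the statement on eigenvalues. By Lemma \ref{lem:basic}(2), $e^{-P(-s)}$ is also an eigenvalue of $M(s)$. For $\Re s\ge c$ it is large, so it equals $e^{P(s)}$. Since $P$ is real for real $s$, it is odd.

Finally, the $N$th partial sum of the formal solution satisfies \eqref{ric} up to $O(s^{-N})$, so its distance from the fixed point is $O(s^{-N-1})$. The expansion of $P$ follows. It has no even powers because $P$ is odd.
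\end{proof}

For $0<\ell\le1/c$, the field $Z(1/\ell)$ is real and defines a closed rear track. The speed of this track is $-\vv\cdot\rr>0$. The last row of \eqref{lin} reads $\dot y_{d+1}=-s(\vv\cdot\rr)y_{d+1}$, so the length of the track is
$$\LL(\ell)=\ell P(1/\ell).$$
This proves \eqref{series}.

\subsection{One eigenvalue determines the others}

\begin{prop}\label{prop:prod}
Let $\G_1,\G_2$ be curves of length $L$ and curvature at most $K$. Let $c'\ge c$ and $\eps=\sup_{\Re s\ge c'}|P_1-P_2|$. Then $|\chi_1-\chi_2|\le C\eps$ on every compact subset of $\C^2$, where $C$ depends only on this subset, $d$, $L$ and $c'$.

In particular, two curves are isospectral if and only if their functions $\LL$ agree for small $\ell$.
\end{prop}

\begin{proof}
Fix a real $w\ge e^{2Lc'}$, put $z_j=(\ln w+2\pi ij)/L$ for $j\in\Z$, and consider one of the curves. By Lemma \ref{lem:basic}(1), the zeros of $\chi(\cdot,w)$ satisfy $|\Re s|\ge2c'$. By Proposition \ref{prop:P}, those with $\Re s>0$ are simple and are the solutions of the equations $P(s)=Lz_j$.

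By \eqref{Pest}, the map $s\mapsto z_j+s-P(s)/L$ is a contraction of the half-plane $\Re s\ge c'$, with constant $1/4$. So each of these equations has exactly one solution $s_j$ there, and $|s_j-z_j|\le c'/25$. As a function of $s^2$, the function $\chi(s,w)$ is entire of order at most $1/2$. Hadamard's factorization gives
$$\chi(s,w)=(w-1)^{d+1}\prod_{j\in\Z}\big(1-s^2/s_j^2\big).$$
The points $s_j$ of the two curves differ by at most $4\eps/(3L)$, so the numbers $s_j^{-2}$ differ by $O(\eps|z_j|^{-3})$. This proves the estimate for the chosen $w$. As $\chi$ is a polynomial of degree $d+1$ in $w$, interpolation from $d+2$ such values proves it in general.

If $\LL_1=\LL_2$, then the lengths agree and $P_1=P_2$, so $\chi_1=\chi_2$. Conversely, $e^{\LL(\ell)/\ell}$ is the largest root of $\chi(1/\ell,\cdot)$.
\end{proof}

\section{The monodromy integrals and the moment problem}\label{sec:mom}

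\subsection{A moment formula}

Let $\Sigma$ be the strip $\{\zeta\in\C:|\Re\zeta|\le c\}$.

\begin{theorem}\label{thm:mom}
For every curve there is a positive measure $\nu$ on $\Sigma$, invariant under $\zeta\mapsto-\zeta$ and with finite moments of all orders, such that
\be\label{mom}
P(s)=Ls-\int\frac{\dd\nu(\zeta)}{s-\zeta}\quad(\Re s>c),\qquad J_{n+1}=-\int\zeta^{2n}\dd\nu(\zeta)\quad(n\ge0).
\ee
Thus $\LL(\ell)=L-\ell^2\int(1-\ell^2\zeta^2)^{-1}\dd\nu(\zeta)$, a smooth function on $(-1/c,1/c)$.
\end{theorem}

\begin{proof}
Let $h(s)$ be the logarithm of the spectral radius of $M(s)$. It is continuous, and it is subharmonic as the decreasing limit of $2^{-j}\ln\|M(s)^{2^j}\|$. We have $0\le h\le L|\Re s|$, and $h=\Re P$ for $\Re s\ge c$. Hence $u=L\Re s-h$ is a bounded non-negative superharmonic function in the right half-plane. It vanishes on the imaginary axis and is harmonic for $\Re s>c$.

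By the Riesz decomposition theorem \cite[\S4.5]{R}, a non-negative superharmonic function is the Green potential of its Riesz measure plus a non-negative harmonic function. Here the harmonic part is bounded and vanishes on the boundary, so it is zero. Therefore
\be\label{green}
u(s)=\int\ln\Big|\frac{s+\bar z}{s-z}\Big|\dd\mu(z),\qquad\Re s>0,
\ee
where $\mu=\Delta h/2\pi\ge0$ is carried by $0<\Re z\le c$ and is invariant under conjugation.

For $s$ off the horizontal segment $[-\bar z,z]$, the integrand in \eqref{green} is the integral of $\Re(s-\zeta)^{-1}$ with respect to length on this segment. Define $\nu$ as the integral of these length measures against $\dd\mu(z)$. This measure is symmetric about both axes, and $u(s)=\int\Re(s-\zeta)^{-1}\dd\nu$ for $\Re s>c$, with a positive integrand. Since $su(s)\le LK^2$ for real $s\ge c$, Fatou's lemma shows that $\nu$ is finite. The functions $Ls-P$ and $\int(s-\zeta)^{-1}\dd\nu$ have the same real part and tend to zero as $s\to+\infty$, so they coincide.

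The second formula in \eqref{mom} is proved by induction on $n$. Suppose it holds, with absolute convergence, for all smaller indices. The expansion of $P$ and the symmetry of $\nu$ then give
$$\lim_{s\to+\infty}\int\frac{\zeta^{2n}}{1-\zeta^2/s^2}\dd\nu=-J_{n+1}.$$
If $\zeta\in\Sigma$ is large, then $-\zeta^2$ has a small argument. So outside a compact set, independent of $s$, the real part of $(-1)^n$ times the integrand is at least half its modulus. Fatou's lemma gives $\int|\zeta|^{2n}\dd\nu<\infty$. Since $|1-\zeta^2/s^2|\ge1-c^2/s^2$, dominated convergence completes the step. The last assertion follows from the same inequality.
\end{proof}

\begin{example}
For the unit circle, $\LL(\ell)=2\pi\sqrt{1-\ell^2}$ and $\dd\nu=2\sqrt{1-\zeta^2}\dd\zeta$ on $[-1,1]$.
\end{example}

The moments of a measure on a strip involve cancellations. The next lemma limits their size.

\begin{lemma}\label{lem:abs}
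Let $\nu$ be a positive measure on $\Sigma$ with finite absolute moments $m_n=\int|\zeta|^n\dd\nu$. Then, for $n\ge1$,
$$m_{2n}\le2\Big|\int\zeta^{2n}\dd\nu\Big|+3m_0(4cn)^{2n}.$$
\end{lemma}

\begin{proof}
If $|\zeta|\ge4cn$, then $\zeta$ makes an angle of at most $\pi/(8n)$ with the imaginary axis, so $\Re(-\zeta^2)^n\ge|\zeta|^{2n}/2$. Hence $|\zeta|^{2n}\le2\Re(-\zeta^2)^n+3(4cn)^{2n}$ on all of $\Sigma$. Integrate this inequality.
\end{proof}

\subsection{Carleman's condition}

We use the Denjoy--Carleman theorem in the following form \cite[\S1.3]{H}. Let $0<r_1\le r_2\le\cdots$, and consider the smooth functions on $\R$ that satisfy $|\phi^{(n)}|\le C^{n+1}r_n^n$ on each compact interval, for some $C$. If $\sum1/r_n=\infty$, such a function is determined by its Taylor series at one point. If $\sum1/r_n<\infty$, there is such a function $\phi\ge0$, supported in $[0,1]$, with integral $1$.

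\begin{theorem}\label{thm:complete}
(1) If the monodromy integrals of a curve $\G\subset\R^d$ satisfy \eqref{carleman}, then every curve in $\R^d$ with the same integrals is isospectral to $\G$.

(2) If $0<r_1\le r_2\le\cdots$ and $\sum1/r_n<\infty$, then there are two plane curves that are not isospectral and have the same integrals, with $|J_n|\le r_n^{2n}$ for all $n\ge1$.
\end{theorem}

So a bound $|J_n|\le r_n^{2n}$, with non-decreasing $r_n$, guarantees completeness if and only if $\sum1/r_n=\infty$. Part (2) is proved in the next subsection.

\begin{proof}[Proof of (1)]
Put $\theta_n=(1+|J_{n+1}|)^{1/(2n)}$. Then $\sum1/\theta_n=\infty$. Indeed, if $x_n$ is the term of \eqref{carleman} with index $n+1$, then $1/\theta_n=x_n^{1+1/n}\ge x_n/2$ unless $x_n<2^{-n}$.

Let $\nu_1,\nu_2$ be the measures of the two curves, on a common strip, and let $m_n$ be the absolute moments of $\nu_1+\nu_2$. The sequence $r_n=(m_n/m_0)^{1/n}$ is non-decreasing, and $r_{2n}\le C\max(\theta_n,n)$ by Lemma \ref{lem:abs}. We claim that $\sum1/r_n=\infty$. This is clear if $\theta_n>n$ for all large $n$. Otherwise $n/r_n$ does not tend to zero, and the claim follows from monotonicity.

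Consider $\phi(x)=\int e^{x\zeta}\dd(\nu_1-\nu_2)$ for real $x$. It satisfies $|\phi^{(n)}(x)|\le e^{c|x|}m_0r_n^n$, and all its derivatives vanish at $0$ by Theorem \ref{thm:mom}. Hence $\phi=0$. The Laplace transform of $\phi$ is $P_2-P_1$, so Proposition \ref{prop:prod} applies.
\end{proof}

\subsection{Case study: rounded polygons}\label{sec:poly}

Let $N\ge4$ be even, and let $k$ be a smooth real function supported in $[0,1]$ with $\int_0^1 k\dd t=2\pi/N$. Form a plane curve from $N$ copies of the arc with signed curvature $k$, alternating with straight segments of lengths $l_1,\dots,l_N\ge0$, where $l_{j+N/2}=l_j$. The first half of the curve turns through $\pi$, so the curve is closed and centrally symmetric. Its integrals depend only on $k$ and $\Lambda=\sum l_j$, and those with $n\ge1$ depend only on $k$.

On the other hand, by the planimeter formula \cite[Theorem 5]{BLPT}, the eigenvalues of $M(s)$ for small $s$ are $1$ and $1\pm i\mathcal As^2+o(s^2)$, where $\mathcal A$ is the signed area. For large $\Lambda$, this area has order $\Lambda^2$ if all $l_j$ are equal, and is $O(\Lambda)$ if only $l_1$ and $l_{1+N/2}$ are non-zero. These two curves have the same integrals and are not isospectral.

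It remains to find a corner whose integrals grow slowly. We do this by prescribing its scattering data; the tools are the classical ones of \cite{FT}.

\begin{proof}[Proof of Theorem \ref{thm:complete}(2)]
For a real function $k$ with compact support, consider the system
$$\dot p=-\tfrac12ke^{-st}q,\qquad\dot q=\tfrac12ke^{st}p,$$
with $(p,q)=(1,0)$ to the left of the support. Let $(a(s),b(s))$ be the value of $(p,q)$ to the right of it. Picard iteration gives
$$b(s)=\sum_{m\ge0}\frac{(-1)^m}{2^{2m+1}}\int_{t_0<\dots<t_{2m}}k(t_0)\cdots k(t_{2m})\,e^{s(t_0-t_1+\dots+t_{2m})}\dd t_0\cdots\dd t_{2m}.$$
Taking the alternating sum as a new variable, we write $b(s)=\int_\R\beta(x)e^{sx}\dd x$. The series defines an analytic map $k\mapsto\beta$ of $L^1(\R)$ to itself, whose differential at $0$ is multiplication by $1/2$. This map commutes with translations. It preserves $L^1[0,1]$, because the alternating sum lies between $t_0$ and $t_{2m}$. By the inverse function theorem, it has an analytic inverse near $0$ with the same two properties.

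Let $\phi$ be the bump function given by the Denjoy--Carleman theorem, and take $\beta=\sin(\pi/N)\phi$ with $N$ large and even. The corresponding $k$ is small in $L^1$ and supported in $[0,1]$. Its translates form a smooth curve in $L^1(\R)$, so $k$ is smooth. Since $b(0)=\sin(\frac12\int_0^1 k\dd t)$, the integral of $k$ is $2\pi/N$.

For $\Re s\ge0$, Picard iteration gives $|p-1|<1/2$, and $a(s)\to1$ as $|s|\to\infty$. On the imaginary axis, $|a|^2+|b|^2=1$. The Schwarz formula therefore yields
$$\ln a(s)=\frac1{2\pi}\int_\R\frac{\ln(1-|b(ix)|^2)}{s-ix}\dd x.$$
The function $Z=e^{-st}q/p$ solves \eqref{ric} and vanishes for $t\le0$, and $2\ln a=-\int_0^1kZ\dd t$. The contraction argument of Proposition \ref{prop:P}, applied to bounded functions on $\R$, shows that $Z\sim\sum Z_js^{-j}$ as $s\to+\infty$. So the rounded polygons have
$$J_{n+1}=\frac N\pi\int_\R(ix)^{2n}\ln(1-|b(ix)|^2)\dd x.$$
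By Plancherel's theorem, $|J_{n+1}|\le4N\|\beta^{(n)}\|_{L^2}^2$. Hence $|J_n|\le C^nr_n^{2n}$ for $n\ge1$, with some $C\ge1$. A dilation by $C$ multiplies $J_n$ by $C^{1-2n}$ and removes the constant.
\end{proof}

\section{Convergence and solitons}\label{sec:sol}

\subsection{Four descriptions of solitons}

\begin{definition}
A curve is a \emph{soliton} if it is a critical point, among closed curves in $\R^d$, of a functional $\sum_{n=0}^Na_nJ_n$ with real coefficients and $a_N=1$.
\end{definition}

The case $N=1$ is that of closed elastica.

\begin{theorem}\label{thm:sol}
For a curve $\G\subset\R^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] The series $\sum J_n\ell^{2n}$ has a positive radius of convergence.
\item[(b)] The function $\LL(\ell)$ is analytic at $\ell=0$.
\item[(c)] There is $N$ such that every curve in $\R^d$ with the same $J_0,\dots,J_N$ is isospectral to $\G$.
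\item[(d)] $\G$ is a soliton.
\end{enumerate}
\end{theorem}

The main step is from (b) to (c). The idea is that $P$ controls the entire function $\chi$, and through it the part of the measure lying in a fixed disk. The rest of the measure is positive, and the following lemma prevents it from imitating a function analytic at infinity.

\begin{lemma}\label{lem:comp}
Let $R>0$ and $c'=2\max(R,c)$. Let $\nu_N$ be positive measures on $\Sigma$ with finite moments, and let $g_N$ be uniformly bounded holomorphic functions in $|s|>R$ that vanish at infinity. Suppose that, for each $N$,
$$f_N(s):=g_N(s)+\int\frac{\dd\nu_N(\zeta)}{s-\zeta}=O(s^{-2N-1})\quad\text{as }s\to+\infty.$$
Then $f_N\to0$ uniformly in $\Re s\ge c'$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $g_N=\sum_{j\ge0}g_{N,j}s^{-j-1}$, so that $|g_{N,j}|\le CR^{j+1}$. The hypothesis says that $\int\zeta^j\dd\nu_N=-g_{N,j}$ for $j<2N$. For $1\le n<N$, Lemma \ref{lem:abs} gives $\int|\zeta|^{2n}\dd\nu_N\le(C_1n)^{2n}$, and
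$$f_N(s)=\sum_{j\ge2n}g_{N,j}s^{-j-1}+s^{-2n}\int\frac{\zeta^{2n}\dd\nu_N}{s-\zeta}.$$
It follows that $|f_N(s)|\le(C_2n/|s|)^{2n}$ for $\Re s>3c'/4$, with $C_2$ independent of $n$ and $N$.

By the case $n=1$ and Montel's theorem, every subsequence has a further subsequence that converges locally uniformly in this half-plane and uniformly in $\Re s\ge c'$. The limit $f$ satisfies the bound for all $n$. Taking $n$ close to $|s|/(eC_2)$, we get $|f(s)|\le Ce^{-\delta|s|}$ with $\delta>0$. But a non-zero bounded holomorphic function in a half-plane satisfies $\int_\R(1+y^2)^{-1}\ln|f(c'+iy)|\dd y>-\infty$. Hence $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sol}}

\paragraph{(a) is equivalent to (b).} Assume (a), and apply Lemma \ref{lem:comp} to the constant sequences $\nu_N=\nu$ and $g_N=\sum_{n\ge1}J_ns^{1-2n}$. It shows that $P$ is the sum of its series. The converse is immediate.

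\paragraph{(b) implies (c).} By (b), $P=\sum J_ns^{1-2n}$ extends holomorphically to all large $|s|$. Suppose that for each $N\ge2$ there is a curve $\G_N$ that shares $J_0,\dots,J_N$ with $\G$ and is not isospectral to it. We use the subscript $N$ for objects associated with $\G_N$. Constants below do not depend on $N$.

\medskip\noindent\textbf{Step 1: the functions $P_N$ converge to $P$.} For any curve,
$$\max\kappa^2\le L^{-1}\|\kk\|_{L^2}^2+2\|\kk\|_{L^2}\|\nabla\kk\|_{L^2},\qquad\int\kappa^4\dd t\le\|\kk\|_{L^2}^2\max\kappa^2.$$
By \eqref{J12}, the values of $J_0,J_1,J_2$ thus give $\|\nabla\kk\|_{L^2}^2\le C(1+\|\nabla\kk\|_{L^2})$, and hence a bound on $\max\kappa$. So the same $K$ and $c$ serve for $\G$ and all $\G_N$.

Since $|\Re s^{1-2n}|\le(2n-1)|s|^{-2n}|\Re s|$ for $n\ge1$, there is $R_0$ such that
\be\label{ReP}
|\Re P(s)-L\Re s|\le\tfrac14L|\Re s|\quad\text{for }|s|>R_0.
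\ee
By analytic continuation, $e^{P(s)}$ is a root of $\chi(s,\cdot)$ in this region. It is simple for $\Re s\ge c$, hence outside a discrete set. Choose $R$ and $\delta>0$, with $R-2\delta>R_0$, so that it is simple for $R-2\delta\le|s|\le R+2\delta$. Put
$$c'=2\max(R,c),\qquad\eps_N=\sup_{\Re s\ge c'}|P-P_N|.$$
By Proposition \ref{prop:prod}, $\eps_N>0$. We have
$$P-P_N=(P-Ls)+\int\frac{\dd\nu_N}{s-\zeta}=O(s^{-2N-1}),$$
so $\eps_N\to0$ by Lemma \ref{lem:comp}.

\medskip\noindent\textbf{Step 2: the measures $\mu_N$ avoid an annulus.} By Proposition \ref{prop:prod}, $\chi_N-\chi=O(\eps_N)$ on compact sets. By Rouch\'e's theorem, for large $N$ there is a holomorphic function $Q_N$ in $R-2\delta<|s|<R+2\delta$ with
$$\chi_N(s,e^{Q_N(s)})=0,\qquad|Q_N-P|\le C\eps_N.$$
Both $\Re Q_N$ and $\Re P$ vanish on the imaginary axis, where the monodromies are unitary. Cauchy's estimate for the derivative then gives $|\Re(Q_N-P)|\le C\eps_N|\Re s|$ in the smaller annulus $U=\{R-\delta<|s|<R+\delta\}$.

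In view of \eqref{ReP}, for large $N$ we have $\Re Q_N>\frac12L\Re s$ in the right half $U_+$ of $U$. By Lemma \ref{lem:basic}(3), $h_N=\Re Q_N$ in $U_+$. This function is harmonic, so $\mu_N(U_+)=0$.

\medskip\noindent\textbf{Step 3: the inner part of $P-P_N$ is $O(\eps_N)$.} Split $\mu_N=\mu'_N+\mu''_N$, where $\mu'_N$ is carried by $|z|\le R-\delta$ and $\mu''_N$ by $|z|\ge R+\delta$. Let $\nu_N=\nu'_N+\nu''_N$ be the corresponding splitting. The measure $\nu'_N$ lies in the disk $|\zeta|\le R-\delta$, so
$$g_N=P-Ls+\int\frac{\dd\nu'_N}{s-\zeta}$$
is holomorphic for $|s|>R-\delta$ and vanishes at infinity.

Let $G_N$ be the Green potential of $\mu''_N$. It is harmonic in the right half of the disk $|s|<R+\delta$, and $0\le G_N\le L\Re s$. By Schwarz reflection, $G_N=\Re\psi_N$ with $\psi_N$ holomorphic in the whole disk. Formula \eqref{green} reads
$$\Re(P-Q_N)=\Re g_N+\Re\psi_N\quad\text{in }U_+.$$
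Hence $P-Q_N=g_N+\psi_N+\mathrm{const}$ in $U$. In other words, $g_N$ consists of the negative powers in the Laurent series of $P-Q_N$. Cauchy's formula on $|s|=R-\delta/2$ gives $|g_N|\le C\eps_N$ for $|s|>R$.

Finally, for $\Re s\ge c'$,
$$\frac{P-P_N}{\eps_N}=\frac{g_N}{\eps_N}+\frac1{\eps_N}\int\frac{\dd\nu''_N}{s-\zeta}.$$
Lemma \ref{lem:comp} shows that this function tends to zero uniformly, which contradicts the definition of $\eps_N$.

\paragraph{(c) implies (d).} If $\G$ is not a soliton, the differentials of $J_0,\dots,J_{N+1}$ at $\G$ are linearly independent. These functions are then local coordinates on a suitable $(N+2)$-parameter family of curves through $\G$. So we can change $J_{N+1}$ while keeping $J_0,\dots,J_N$ fixed, and the resulting curve is not isospectral to $\G$.

\paragraph{(d) implies (b).} This is the usual argument with a polynomial Killing field; compare \cite{La,CKPP}. For $|\Re s|\ge c$, let $Y_\pm=Y(Z(\pm s))$ and
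$$\Pi=\frac{Y_+Y_-^T}{Y_-^TY_+},\qquad X=\Pi-\sigma\Pi^T\sigma.$$
Since $A$ is symmetric, $\Pi$ is a periodic solution of $\dot\Pi=s[A,\Pi]$. It is the spectral projector of the monodromy based at $t$ for the eigenvalue $e^P$. The matrix $X$ solves the same equation, lies in the complexified Lorentz algebra, and satisfies $X(-s)=X(s)^T$.

By Proposition \ref{prop:P}, $X\sim\sum X_js^{-j}$, where $X_0=A$ and $\dot X_j=[A,X_{j+1}]$. The even coefficients are symmetric elements of the Lorentz algebra, so $X_{2n}=A(\uu_n)$ for some periodic vector fields $\uu_n$.

The monodromy of \eqref{lin} does not depend on the parameterization of the curve. For a variation $\delta\G$, the perturbation formula for a simple eigenvalue therefore gives
$$\delta P=s\int\tr\big(\Pi A(\delta\dot\G)\big)\dd t=\frac s2\int\tr\big(XA(\delta\dot\G)\big)\dd t.$$
Integrating along a one-parameter family, where the expansions are uniform, and comparing coefficients, we find $\delta J_n=\int\uu_n\cdot\delta\dot\G\dd t$.

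Thus a soliton satisfies $\sum a_n\dot X_{2n}=0$. Together with the recursion for the $X_j$, this means that
$$F=\sum_{n=0}^Na_n\sum_{j=0}^{2n}s^{2n-j}X_j=s^{2N}\big(A+O(1/s)\big)$$
solves $\dot F=s[A,F]$. For large $|s|$, the matrix $s^{-2N}F$ has a simple eigenvalue near $1$. The corresponding eigenline is periodic in $t$ and invariant under \eqref{lin}. It is null, because $F$ lies in the Lorentz algebra and the eigenvalue is not zero. It is holomorphic at $s=\infty$, where it equals $\C e_+$. By the uniqueness in Proposition \ref{prop:P}, this line is $\C Y(Z(s))$. So $Z(s)$ is holomorphic at infinity, and (b) follows from \eqref{P}. \qed

\begin{rmrk}
The implication from (b) to (c) is akin to the boundary Schwarz lemma of Burns and Krantz \cite{BK}, where positivity also lets a finite jet determine a function. Our proof is by compactness and gives no bound on $N$.
\end{rmrk}

\subsection{Bicycling in $\R^3$ and the filament hierarchy}

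Let $d=3$. As in \cite[\S3.2]{BLPT}, the fields $\x_n$ of the filament hierarchy are the coefficients of the unique formal series $\x=\sum\eps^n\x_n$ with
$$\eps\dot\x=\vv\times\x,\qquad\x\cdot\x=1,\qquad\x_0=-\vv.$$
The next proposition says that $i^{-n}I_n$ is a real Hamiltonian of $\x_{n+1}$, as conjectured in \cite{BLPT}. Its counterpart for imaginary $\ell$ is in \cite[\S5]{CKPP}. We include the short proof to fix the constants.

\begin{prop}\label{prop:fil}
One has
$$\delta I_n=i^n\int(\vv\times\x_{n+1})\cdot\delta\G\dd t,\qquad(n-1)I_n=i^n\int\vv\cdot\x_n\dd t,\qquad I_{2n}=J_n.$$
\end{prop}

\begin{proof}
By \cite[Theorem 2]{BLPT}, the bicycle equation is the projectivization of
$$\dot z=-\frac s2\hat\vv z,\qquad\text{where}\quad\hat\uu=\begin{pmatrix}u_1&u_2-iu_3\\u_2+iu_3&-u_1\end{pmatrix}.$$
The number $\lambda$ is the square of the larger eigenvalue of the monodromy of this system. Write the corresponding spectral projector as $(I+\hat\x)/2$, with $\x=\x(t,\ell)\in\C^3$. Then $\x\cdot\x=1$ and $i\ell\dot\x=\vv\times\x$.

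The projector is a real analytic function of the two periodic positions of the bicycle, hence of $Z(s)$ and $Z(-s)$. So $\x$ has an asymptotic expansion in $\ell$ starting with $-\vv$, and this expansion must be $\sum(i\ell)^n\x_n$. The perturbation formula gives
\be\label{dlam}
\delta(\ell\ln\lambda)=-\int\x\cdot\delta\dot\G\dd t,\qquad\frac{\mathrm d}{\mathrm ds}\ln\lambda=-\int\vv\cdot\x\dd t.
\ee
Comparing coefficients and using $\dot\x_n=\vv\times\x_{n+1}$, we get the first two formulas. In particular, $I_{2n}$ is real. The third formula follows, since $\Re(\ell\ln\lambda)=\LL$ by \cite[Theorem 4]{BLPT}.
\end{proof}

\begin{cor}\label{cor:3d}
For a curve $\G\subset\R^3$, each of the following holds if and only if $\G$ is a soliton:
\begin{enumerate}
\item[(i)] $\ell\ln\lambda(\ell)$ is analytic at $0$;
\item[(ii)] $\sum I_n\ell^n$ converges for some $\ell\ne0$;
\item[(iii)] $\sum\eps^n\x_n(t)$ converges uniformly in $t$ for some $\eps\ne0$;
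\item[(iv)] the fields $\x_0,\x_1,\dots$ are linearly dependent over $\R$.
\end{enumerate}
Furthermore, if $\G$ satisfies \eqref{carleman}, then every curve in $\R^3$ with the same $I_n$ has the same function $\lambda(\ell)$.
\end{cor}

\begin{proof}
For a soliton, $Z$ is holomorphic at $s=\infty$, so $\x(t,\ell)$ is analytic at $\ell=0$. This gives (iii). It also gives (i), by \eqref{dlam} and $\vv\cdot\x_1=0$. Each of (i) and (iii) implies (ii), the latter by Proposition \ref{prop:fil}. By Theorem \ref{thm:sol}, (ii) implies that $\G$ is a soliton.

If $\G$ is critical for $\sum a_nJ_n$, then $\sum(-1)^na_n\x_{2n+1}$ is parallel to $\vv$. Its derivative is orthogonal to $\vv$, so it is a constant multiple of $\x_0$. This gives (iv). Conversely, let $\sum_{n\le N}a_n\x_n=0$ with $a_N=1$. The polynomial $F=\sum_na_n\sum_{j\le n}\eps^{N-n+j}\x_j$ solves $\eps\dot F=\vv\times F$. So $F\cdot F$ does not depend on $t$ and $\x=F/\sqrt{F\cdot F}$, which gives (iii).

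For the last statement, let $\tilde h(s)\le L|\Re s|$ be twice the logarithm of the spectral radius of the $2\times2$ monodromy $\tilde M(s)$. Since $M(s)$ is conjugate to $\tilde M(s)\otimes\overline{\tilde M(\bar s)}$, we have $\tilde h(s)+\tilde h(\bar s)=2h(s)$. The construction of Theorem \ref{thm:mom}, applied to $\tilde h$, therefore gives a positive measure $\tilde\nu\le2\nu$ with
$$\ln\lambda=Ls+I_1-\int\frac{\dd\tilde\nu}{s-\zeta}.$$
Its moments are the numbers $-I_{n+2}$. The proof of Theorem \ref{thm:complete}(1) now applies to $\phi(x)=\int e^{x\zeta}\dd(\tilde\nu_1-\tilde\nu_2)$.
\end{proof}

\section{The growth of the integrals and the regularity of the track}\label{sec:reg}

\subsection{Denjoy--Carleman classes}

Let $W_n=n!\,\omega_n$, where $1=\omega_0\le\omega_1\le\cdots$ is a logarithmically convex sequence with $\omega_{n+1}\le C^{n+1}\omega_n$. The \emph{regular Denjoy--Carleman class} $C^W$ consists of the functions with $|\phi^{(n)}|\le C^{n+1}W_n$ on each compact interval, for some $C$. The choice $\omega_n=1$ gives the analytic functions, and $\omega_n=n!^\tau$ with $\tau>0$ gives the Gevrey classes.

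The class is closed under differentiation. By the Leibniz rule and the inequality $\binom njW_jW_{n-j}\le W_n$, it is also closed under products and under solving linear differential systems. It is quasi-analytic if and only if $\sum W_n^{-1/n}=\infty$. A curve is of class $C^W$ if its arc length parameterization is.

\begin{theorem}\label{thm:reg}
A curve in $\R^d$ is of class $C^W$ if and only if $|J_n|\le C^{n+1}W_n^2$ for some $C$ and all $n$.
\end{theorem}

To prove this, trivialize the normal bundle over $\R$ by a parallel orthonormal frame. Then $\nabla=\mathrm d/\mathrm dt$, and $\kk$ becomes a function $\R\to\R^{d-1}$ that is multiplied by a fixed orthogonal matrix when $t$ increases by $L$. The frame solves a linear system with coefficients built from $\vv$ and $\dot\vv$. Conversely, $\vv$ and the frame solve a linear system whose coefficients are the components of $\kk$. So $\G$ is of class $C^W$ if and only if these components are.

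Diagonalizing the orthogonal matrix, we get $\kk=\sum_{\xi\in\Xi}\kk_\xi e^{i\xi t}$, where $\Xi\subset\R$ is a finite union of cosets of $(2\pi/L)\Z$. The function $\alpha(\xi)=|\kk_\xi|$ is even. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for norms with respect to the counting measure, and put
$$\rho_n=\big\|(1+|\xi|)|\xi|^n\alpha\big\|_2,\qquad V_n=\frac{W_n}{(n+1)^2}.$$
By the Cauchy--Schwarz inequality, functions on $\Xi$ satisfy
\be\label{CS}
\|\phi\|_1\le C_0\|(1+|\xi|)\phi\|_2.
\ee
With Parseval's identity, this shows that $\G$ is of class $C^W$ if and only if, for some $R$,
\be\label{ind}
\rho_j\le\rho_0R^jV_j
\ee
for all $j$. Define $E_n$ by
\be\label{E}
J_{n+1}=(-1)^{n+1}\frac L2\big\||\xi|^n\alpha\big\|_2^2+E_n.
\ee

\begin{prop}\label{prop:E}
There are constants $C_1,R_1$, depending only on $\G$, with the following property. If $n\ge1$, $R\ge R_1$, and \eqref{ind} holds for all $j<n$, then $|E_{n+1}|\le C_1R^{2n-2}V_n^2$.
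\end{prop}

The proof is given in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
If $\G$ is of class $C^W$, then \eqref{ind} holds for all $j$ with some $R\ge R_1$. Hence $|J_{n+2}|\le\frac L2\rho_n^2+|E_{n+1}|\le C^{n+1}W_n^2$, which gives the required bound.

Conversely, that bound and the condition $\omega_{n+1}\le C^{n+1}\omega_n$ give $|J_{n+2}|\le C_2^nV_n^2$ for $n\ge1$. Let $R\ge\max(R_1,\sqrt{C_2})$ and suppose that \eqref{ind} holds for $j<n$. Since $V_{n-1}\le4V_n$, formula \eqref{E} and Proposition \ref{prop:E} give
$$\rho_n\le\rho_{n-1}+\Big(\frac2L\big(|J_{n+2}|+|E_{n+1}|\big)\Big)^{1/2}\le C_3R^{n-1}V_n,$$
with $C_3$ independent of $n$ and $R$. If also $R\ge C_3/\rho_0$, then \eqref{ind} follows for all $j$ by induction.
\end{proof}

\subsection{Borel summation and quasi-analyticity}

\begin{cor}\label{cor:reg}
(1) A curve is analytic if and only if the series $B(x)=\sum_{n\ge0}J_{n+1}x^{2n}/(2n)!$ has a positive radius of convergence. In this case $B$ continues analytically along $\R$, and
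$$\LL(\ell)=L+\ell\int_0^\infty e^{-x/\ell}B(x)\dd x\qquad(0<\ell<1/c).$$

(2) If $C^W$ is quasi-analytic, then a curve of class $C^W$ is isospectral to every smooth curve with the same integrals. Otherwise there are two convex plane curves of class $C^W$ that have the same integrals and are not isospectral.

(3) The curves satisfying \eqref{carleman} form a dense $G_\delta$ set in the space of smooth immersions of the circle in $\R^d$.
\end{cor}

\begin{proof}
The first assertion of (1) is Theorem \ref{thm:reg} with $W_n=n!$. Lemma \ref{lem:abs} then gives $\int e^{\delta|\zeta|}\dd\nu<\infty$ for some $\delta>0$. So $B(x)=-\int e^{x\zeta}\dd\nu$ is holomorphic in a strip around $\R$, and the formula follows from \eqref{mom}.

The first assertion of (2) combines Theorems \ref{thm:reg} and \ref{thm:complete}. For the second, take the rounded polygons of Section \ref{sec:poly} with $N=4$ and a non-negative $k\in C^W$.

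For (3), the partial sums of \eqref{carleman} depend continuously on the curve, so the set is a $G_\delta$. It contains the analytic curves, which are dense.
\end{proof}

\begin{rmrk}
By Theorems \ref{thm:sol} and \ref{thm:reg}, solitons are analytic, so the series \eqref{series} diverges for every non-analytic curve. Theorem \ref{thm:complete} and Corollary \ref{cor:reg} settle which growth bounds and which regularity classes guarantee completeness. They do not decide completeness for each individual curve that violates \eqref{carleman}, and we leave that question open.
\end{rmrk}

\appendix

\section{Proof of Proposition \ref{prop:E}}\label{app}

\noindent\textbf{Step 1: a bound by convolutions.} We claim that
\be\label{tree}
|E_n|\le L\sum_{m=1}^n3^m\binom{2n}{2m}\sum_{\xi_0+\dots+\xi_{2m+1}=0}\alpha(\xi_0)\cdots\alpha(\xi_{2m+1})\,S^{2n-2m},
\ee
where $S=\frac12\sum|\xi_l|$.

The formal solution of \eqref{ric} satisfies
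$$Z=(s+\nabla)^{-1}\big(\tfrac12\kk+T(Z,Z)\big),\qquad T(Z,Z')=(\kk\cdot Z)Z'-\tfrac12(Z\cdot Z')\kk,$$
and $|T(Z,Z')|\le\frac32|\kk||Z||Z'|$. Iterate this equation. The part of $Z$ of degree $2m+1$ in $\kk$ is a sum over at most $4^m$ binary trees with $m$ inner vertices and $m+1$ leaves. Each vertex carries one factor $\kk$ and one resolvent $(s+\nabla)^{-1}$. The numerical factors, summed over the trees, are at most $4^m(3/2)^m2^{-m-1}\le3^m$.

Now substitute the Fourier series of $\kk$ in $-\int\kk\cdot Z\dd t$. The integrand is periodic, so the integral is $L$ times the mean value, and only frequencies with $\xi_0+\dots+\xi_{2m+1}=0$ contribute. Each resolvent becomes $(s+i\eta)^{-1}$, where $\eta$ is the sum of some of the $\xi_l$; hence $|\eta|\le S$. The coefficient of $s^{-2n-1}$ in a product of $2m+1$ such factors is a sum of $\binom{2n}{2m}$ monomials of degree $2n-2m$ in the numbers $-i\eta$. The term $m=0$ is the first term on the right of \eqref{E}, and the others give \eqref{tree}.

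\medskip\noindent\textbf{Step 2: convolution powers.} Let $\alpha_+$ be the restriction of $\alpha$ to $\xi\ge0$. We regard its convolution power $\alpha_+^{*p}$ as a function of $S=\xi_1+\dots+\xi_p$. We claim that
\be\label{conv}
\|S^{j+1}\alpha_+^{*p}\|_2\le C_4^pR^jV_j\qquad(0\le j<n,\ p\ge1).
\ee
Write $S^{j+1}=(\xi_1+\dots+\xi_p)S^j$ and expand $S^j$ by the multinomial formula. Apply Young's inequality, using $\|\cdot\|_2$ for the factor that receives the extra $\xi_l$, and $\|\cdot\|_1$ together with \eqref{CS} for the others. The left side of \eqref{conv} is then at most
$$pC_0^{p-1}\sum_{j_1+\dots+j_p=j}\frac{j!}{j_1!\cdots j_p!}\,\rho_{j_1}\cdots\rho_{j_p}.$$
The claim follows from \eqref{ind} and repeated use of
$$\sum_{a=0}^j\binom jaV_aV_{j-a}\le W_j\sum_{a=0}^j\frac1{(a+1)^2(j-a+1)^2}\le16V_j.$$

\medskip\noindent\textbf{Step 3: summation.} Consider \eqref{tree} for $E_{n+1}$. Let $1\le m\le n$ and $j=n-m$. Only tuples with $S>0$ contribute. In such a tuple, $p\ge1$ frequencies are non-negative and add up to $S$, and $q\ge1$ are negative and add up to $-S$. There are at most $4^{m+1}$ sign patterns. By the Cauchy--Schwarz inequality and \eqref{conv}, each contributes to the inner sum at most
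$$\sum_SS^{2j+2}\alpha_+^{*p}(S)\,\alpha_+^{*q}(S)\le C_4^{2m+2}R^{2n-2m}V_{n-m}^2.$$
Next, $\binom{2n+2}{2m}\le4^m\big((n+1)!/(n+1-m)!\big)^2$ and $\omega_{n-m}\le\omega_n$. Hence
$$\binom{2n+2}{2m}\frac{V_{n-m}^2}{V_n^2}\le4^m\Big(\frac{n+1}{n+1-m}\Big)^6\le4^m(m+1)^6.$$
So the $m$th term is at most $C_5^mR^{2n-2m}V_n^2$, where $C_5$ depends only on $\G$.

The remaining term, $m=n+1$, is at most $3^{n+1}L\|\alpha\|_1^{2n+4}$. Since $V_n\ge2/9$, we may enlarge $C_5$ so that this is at most $C_5^nV_n^2$. If $R^2\ge2C_5$, the sum of all terms is at most $3C_5R^{2n-2}V_n^2$. \qed

\end{document}
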